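\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\DontPrintSemicolon

\DeclareMathOperator{\Bin}{Bin}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ra}{\mathcal{R}_{\vec{\alpha}}}
\newcommand{\NP}{\mathsf{NP}}

\begin{document}

\title{Coalitional Manipulation in General Scoring Rules without Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit \emph{coalitional manipulation} under a positional scoring rule $\vec{\alpha}$, in which $k$ manipulators of total weight $W$ wish to minimize the highest score among the $m$ rivals of their preferred candidate. Keller, Hassidim and Hazon approximated this value within an additive $W\cdot\max_j(\alpha_{j+\beta}-\alpha_j)$, for some $\beta=O(\sqrt{m\log m})$, by randomly rounding an exponentially large linear program that they solve with the ellipsoid method.

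We give a short proof of their theorem. The algorithm fills $m$ knapsack tables and then sorts. It uses no linear program, no search for the optimal value and no random bits, and the only outside result in its analysis is Hoeffding's inequality. One argument covers the weighted and the unweighted problem, for any number of manipulators, and the running time stays polynomial when weights and scores are written in binary.
\end{abstract}

\section{Introduction}
An election turns the rankings reported by voters into a joint decision. Under any reasonable rule with three or more candidates, a voter can sometimes gain by misreporting~\cite{Gib73,Sat75}. Finding a useful misreport may nevertheless be computationally hard~\cite{BTT89}, and this has led to the study of how well it can be done approximately.

In \emph{weighted coalitional manipulation} (WCM), the sincere votes are known, and $k$ weighted manipulators choose their ballots together in order to elect a preferred candidate $p$. The \emph{unweighted} problem (UCM) is the case of unit weights. Both are $\NP$-hard for the Borda rule~\cite{CSL07,BNW11,DKNWX14}. Keller, Hassidim and Hazon~\cite{KHH17,KHH19} showed that, under every scoring rule, a coalition that can win by a wide enough margin can also find a winning strategy efficiently. This paper gives a simpler proof of their result, which can be summarized as follows:
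\begin{quotation}
\noindent{\bf Main Result:} \emph{Their guarantee is attained by solving one knapsack problem per rival of $p$, and then sorting.}
\end{quotation}

\subsection{Our Results and Contributions}
Let $p$ have $m$ rivals, and let $\Ra$ be the scoring rule with scores $\alpha_1\le\dots\le\alpha_{m+1}$. Let $T^*$ be the least value to which the manipulators can hold the highest score of a rival (see Section~\ref{sec:def}). Put
\[
h=\left\lceil\sqrt{2m\log_2 m}\,\right\rceil,\qquad \beta=2h+1,\qquad
g(\vec{\alpha})=\max_{j\le j'\le j+\beta}(\alpha_{j'}-\alpha_j)\ .
\]
Thus $\beta\le 5\sqrt{m\log_2 m}$ for $m\ge2$. The following are Theorems~1 and~2 of~\cite{KHH17}, with a deterministic algorithm in place of a Monte Carlo one. Polynomial time means polynomial in $m$, $k$ and the binary length of the scores and weights.

\begin{theorem}\label{thr:U}
For $\Ra$-UCM, a strategy that gives every rival at most $T^*+k\cdot g(\vec{\alpha})$ points can be found deterministically in polynomial time.
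\end{theorem}

\begin{theorem}\label{thr:W}
For $\Ra$-WCM with manipulators of total weight $W$, a strategy that gives every rival at most $T^*+W\cdot g(\vec{\alpha})$ points can be found deterministically in polynomial time.
\end{theorem}

\begin{corollary}\label{cor:borda}
For Borda, the additive error is $O(k\sqrt{m\log m})$ in UCM and $O(W\sqrt{m\log m})$ in WCM.
\end{corollary}

Our proof compares with that of~\cite{KHH17} as follows:
\begin{itemize}
\item That proof searches for a target score, solves the dual of a configuration linear program by the ellipsoid method, recovers a primal solution, and rounds it repeatedly at random. We replace all of this by one greedy pass.
\item It treats UCM and WCM with different programs, and for UCM it needs a rearrangement theorem of Davies et al.~\cite{DKNWX14}. Here Theorem~\ref{thr:U} is a special case of Theorem~\ref{thr:W}.
\item Its knapsack tables have size polynomial in $W$ and in the scores. The dimensions of ours depend only on $k$ and $m$.
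\item Its weighted analysis takes a union bound over the manipulators, so as written it gives $\beta=O(\sqrt{m\log m})$ when $k$ is polynomial in $m$. We place no restriction on $k$.
\end{itemize}

The idea is the following. Write an optimal strategy as $m$ records, one per rival, each listing her index and her position on every ballot. Imagine drawing $m$ of these records with replacement. Every record drawn has score at most $T^*$. In each field the draws are independent and uniform on $\{1,\dots,m\}$, so they form a permutation up to an error that sorting repairs at a small cost. We do not know the optimal strategy, but the distribution of each field does not depend on it. The method of conditional expectations can therefore be carried out without it, and each draw becomes a knapsack problem.

\subsection{Related Work}
\paragraph{Approximating the Number of Manipulators.} Zuckerman et al.~\cite{ZPR09} solve Borda-UCM with at most one extra manipulator. Xia et al.~\cite{XCP10} handle every scoring rule with a number of extra manipulators linear in $m$. In our setting the coalition is fixed.

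\paragraph{Approximating the Highest Score of a Rival.} Brelsford et al.~\cite{BFHSS08} give an FPTAS for a bounded number of candidates. The closest work to ours is~\cite{KHH17}, and we keep several of its ideas: configurations, a knapsack subroutine, Hoeffding's bound on the number of low positions used, and repair by sorting. Its journal version~\cite{KHH19} also rests on a configuration linear program; the detailed comparisons above refer to~\cite{KHH17}. The same authors later gave another algorithm for WCM, based on the Birkhoff--von Neumann decomposition of a fractional strategy~\cite{KHH19b}. Comparison with the best fractional strategy cannot by itself yield Theorem~\ref{thr:W}, since for Borda with one manipulator its value can be $\Omega(m)$ below $T^*$~\cite{KHH17}.

\paragraph{Rounding without a Linear Program.} The method of conditional expectations goes back to Erd\H{o}s and Selfridge~\cite{ES73}, and Raghavan~\cite{Rag88} applied it to randomized rounding. Applying it to an optimum that is never computed is Young's \emph{oblivious rounding}~\cite{You95}, of which Lemma~\ref{lem:choose} is an instance. Altschuler and Boix-Adser\`a~\cite{AB20} similarly use multiplicative weights as an alternative to the ellipsoid method for programs over tuples with prescribed marginals.

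\paragraph{Rearrangement and Packing.} Treating the initial scores as one more field is the usual view in the problem of permuting the columns of a matrix so as to minimize its largest row sum; see Haus~\cite{Hau14}. Our shift of a sorted list by $h$ places resembles linear grouping in bin packing~\cite{FL81}. The rounding of prices in Lemma~\ref{lem:knap} follows Ibarra and Kim~\cite{IK75}, and inequality~\eqref{eq:robin} is the standard estimate for round-robin allocation.

\section{Preliminaries}
\subsection{Problem Definition}\label{sec:def}
\paragraph{Election.} The candidates are $p$ and her rivals $c_1,\dots,c_m$, and $[m]=\{1,\dots,m\}$. We count positions on a ballot from the bottom, starting at $1$. A voter of weight $w$ gives $w\alpha_j$ points to the candidate in position $j$, and the candidate with the most points wins. For Borda, $\alpha_j=j-1$.

\paragraph{WCM and UCM.} The input consists of $\vec{\alpha}$, the score that each candidate has from the sincere voters, and positive integer weights $w_1,\dots,w_k$ with sum $W$. We write $\sigma_i$ for the initial score of $c_i$, and we number rivals and manipulators so that
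\[
\sigma_1\le\dots\le\sigma_m\qquad\text{and}\qquad w_1\ge\dots\ge w_k\ .
\]

\paragraph{Hoeffding's Inequality~\cite[Theorem~1]{Hoe63}.} Let $\Bin(n,\theta)$ denote the number of successes in $n$ independent trials with success probability $\theta$. For $n\ge1$ and $\lambda>0$,
\[
\Pr[\Bin(n,\theta)\ge n\theta+\lambda]\le e^{-2\lambda^2/n}\ .
\]

\subsection{The Min-Max Problem}
Moving $p$ to the top of a ballot raises no rival's score, so we let every manipulator rank $p$ first. A \emph{strategy} is then a list of permutations $\pi_1,\dots,\pi_k$ of $[m]$, where $\pi_\ell(i)$ is the position of $c_i$ on ballot $\ell$, and
\[
T^*=\min_{\pi_1,\dots,\pi_k}\ \max_{i\in[m]}\Bigl(\sigma_i+\sum_{\ell=1}^k w_\ell\,\alpha_{\pi_\ell(i)}\Bigr)\ .
\]
Write $g=g(\vec{\alpha})$. Clearly
\begin{equation}\label{eq:trivial}
\sigma_i+W\alpha_1\le T^*\qquad\text{for all } i\in[m]\ .
\end{equation}
If $\beta\ge m$, then $\alpha_m-\alpha_1\le g$, and by~\eqref{eq:trivial} every strategy meets the required bound. We therefore assume $\beta<m$, which implies $m\ge3$ and $h<m$.

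\section{Configurations for WCM}
A \emph{configuration} is a vector $C=(C_0,C_1,\dots,C_k)\in[m]^{k+1}$. Coordinate $0$ names a rival, and coordinate $\ell\ge1$ names a position on ballot $\ell$. The \emph{score} of $C$ is
\[
s(C)=\sum_{\ell=0}^k v_\ell(C_\ell)\ ,\qquad\text{where } v_0(a)=\sigma_a\text{ and } v_\ell(a)=w_\ell\alpha_a\text{ for }\ell\ge1\ .
\]

\subsection{Knapsack with Prices}
Suppose that the value $a$ in coordinate $\ell$ has a rational price $q_\ell(a)\ge0$. The \emph{price} of $C$ is $\sum_{\ell=0}^k q_\ell(C_\ell)$, and the \emph{mean price} is
\[
\bar q=\frac1m\sum_{\ell=0}^k\sum_{a=1}^m q_\ell(a)\ .
\]
The algorithm in the next lemma is not given $T^*$.

\begin{lemma}\label{lem:knap}
A configuration of score at most $T^*$ and price at most $\bar q+1$ can be found in time polynomial in $\bar q$ and the length of the input, prices included.
\end{lemma}
\begin{proof}
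Define rounded prices $\hat q_\ell(a)=\lfloor(k+1)q_\ell(a)\rfloor$ and a budget $B=\lfloor(k+1)\bar q\rfloor$. We return a configuration of least score among those of rounded price at most $B$. Its price is at most $(B+k+1)/(k+1)\le\bar q+1$.

To bound its score, take an optimal strategy and its $m$ configurations $(i,\pi_1(i),\dots,\pi_k(i))$, $i\in[m]$. Each has score at most $T^*$. Every coordinate runs through $[m]$ as $i$ does, so their average price is exactly $\bar q$. One of them thus has price at most $\bar q$, and hence rounded price at most $B$.

To find the configuration, let $Q[\ell,b]$, for $0\le b\le B$, be the least score contributed by a choice of coordinates $0,\dots,\ell$ of rounded price at most $b$. With $Q[-1,b]=0$ and $\min\emptyset=\infty$,
\[
Q[\ell,b]=\min\bigl\{v_\ell(a)+Q[\ell-1,\,b-\hat q_\ell(a)]\ :\ a\in[m],\ \hat q_\ell(a)\le b\bigr\}\ .
\]
Filling the table and tracing back from $Q[k,B]$ takes $O(km(B+1))$ arithmetic operations.
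\end{proof}

\subsection{Choosing the Configurations}
A sequence in $[m]^m$ is \emph{crowded at} $j\in[m]$ if more than $j+h$ of its entries are at most $j$. It is \emph{crowded} if it is crowded at some $j$. We now choose $m$ configurations so that few coordinates are crowded, as measured by coefficients $\mu_\ell$.

\begin{lemma}\label{lem:choose}
Given rationals $\mu_0,\dots,\mu_k\ge0$ with sum at most $m+2$, we can find in polynomial time configurations $C^1,\dots,C^m$, each of score at most $T^*$, such that
\[
\sum_{\ell\in X}\mu_\ell\le\frac1{m^2}\ ,\qquad\text{where } X=\{\ell : (C^1_\ell,\dots,C^m_\ell)\text{ is crowded}\}\ .
\]
\end{lemma}
\begin{proof}
Given $x\in[m]^t$ with $0\le t\le m$, extend it to length $m$ by independent uniform elements of $[m]$. Let $f(x)$ be the expected number of values $j$ at which the extension is crowded. If $n_j$ entries of $x$ are at most $j$, then
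\begin{equation}\label{eq:f}
f(x)=\sum_{j=1}^m\Pr\bigl[n_j+\Bin(m-t,\,j/m)>j+h\bigr]\ ,
\end{equation}
so $f(x)$ can be computed exactly in polynomial time. For $t<m$, conditioning on the next entry gives $f(x)=\frac1m\sum_{a=1}^m f(x,a)$. For the empty sequence, Hoeffding's inequality and $2h^2/m\ge4\log_2 m\ge5\ln m$ give $f(\emptyset)\le me^{-2h^2/m}\le m^{-4}$.

We choose the configurations one at a time, and track
\[
\Phi_t=m^4\sum_{\ell=0}^k\mu_\ell\, f(C^1_\ell,\dots,C^t_\ell)\ ,
\]
which starts at $\Phi_0\le m+2$. Having chosen $C^1,\dots,C^t$, obtain $C^{t+1}$ from Lemma~\ref{lem:knap} with the prices
\[
q_\ell(a)=m^4\mu_\ell\, f(C^1_\ell,\dots,C^t_\ell,a)\ .
\]
The mean price is $\Phi_t$ and the price of $C^{t+1}$ is $\Phi_{t+1}$, so $\Phi_{t+1}\le\Phi_t+1$. Hence $\Phi_t\le2m+2$ throughout, and every call takes polynomial time. A crowded sequence of length $m$ has $f\ge1$, and so
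\[
m^4\sum_{\ell\in X}\mu_\ell\le\Phi_m\le2m+2\le m^2\ .\qedhere
\]
\end{proof}

\section{Algorithm for WCM and UCM}
Let $L=\sum_{\ell>m}w_\ell$ be the weight of the manipulators beyond the $m$ heaviest. We apply Lemma~\ref{lem:choose} with $\mu_\ell=1$ for $\ell\le m$ and $\mu_\ell=w_\ell/L$ for $\ell>m$. These coefficients sum to at most $m+2$. No coordinate with $\mu_\ell=1$ can lie in $X$, so
\begin{equation}\label{eq:X}
0\notin X\qquad\text{and}\qquad\sum_{\ell\in X}w_\ell\le\frac{L}{m^2}\ .
\end{equation}

Algorithm~\ref{alg:main} hands the configurations to the rivals in the order of coordinate $0$, shifted by $h$ places. This gives each rival $c_i$ a requested position $D^i_\ell$ on each ballot $\ell$, and each manipulator sorts the rivals by their requests. There is one exception: the manipulators take turns in giving one rival the bottom position. This pays for the crowded coordinates, and it matters only when $k>m$, since otherwise $X$ is empty.

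\begin{algorithm}[t]
\caption{Deterministic approximation for WCM.}
\label{alg:main}
Compute $C^1,\dots,C^m$ by Lemma~\ref{lem:choose}\;
Renumber them so that $C^1_0\le\dots\le C^m_0$\;
\lFor{$i\gets1$ \KwTo $m-h$}{$D^i\gets C^{i+h}$}
\lFor{$i\gets m-h+1$ \KwTo $m$}{$D^i\gets(i,1,\dots,1)$}
\For{$\ell\gets1$ \KwTo $k$}{
Put the rival $c_i$ with $i\equiv\ell\pmod m$ in position $1$ of ballot $\ell$\;
Fill positions $2,\dots,m$ with the other rivals, in non-decreasing order of their requests $D^i_\ell$\;
}
\Return{the resulting strategy $\pi_1,\dots,\pi_k$}
\end{algorithm}

\begin{lemma}\label{lem:final}
Algorithm~\ref{alg:main} gives every rival at most $T^*+Wg$ points.
\end{lemma}
\begin{proof}
Fix a rival $c_i$. We first show that her requests are low enough:
\begin{equation}\label{eq:request}
\sigma_i+\sum_{\ell=1}^k w_\ell\,\alpha_{D^i_\ell}\le T^*\ .
\end{equation}
For $i>m-h$ this is~\eqref{eq:trivial}. For $i\le m-h$, let $j=C^{i+h}_0$. The $i+h$ entries $C^1_0,\dots,C^{i+h}_0$ are at most $j$, and coordinate $0$ is not crowded, so $i+h\le j+h$. Thus $\sigma_i\le\sigma_j$, and the left side of~\eqref{eq:request} is at most $s(C^{i+h})\le T^*$.

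Next we bound the excess $e_\ell=\alpha_{\pi_\ell(i)}-\alpha_{D^i_\ell}$ of what she receives on ballot $\ell$ over what she requested.
\begin{itemize}
\item If $\ell\equiv i\pmod m$, she is in position $1$, so $e_\ell\le0$.
\item If $\ell\notin X$, let $j=D^i_\ell$. At most $j+h$ of the first $m-h$ rivals request a position at most $j$ on this ballot. Adding the last $h$ rivals and the one placed at the bottom, we get $\pi_\ell(i)\le j+2h+1=j+\beta$. So $e_\ell\le g$.
\item In any case $e_\ell\le\alpha_m-\alpha_1\le mg$.
\end{itemize}
Let $P=w_i+w_{i+m}+w_{i+2m}+\cdots$ be the weight of the manipulators of the first kind, where $w_\ell=0$ for $\ell>k$. Summing $mw_\ell\ge w_{\ell+1}+\dots+w_{\ell+m}$ over $\ell=i,i+m,\dots$ gives
\begin{equation}\label{eq:robin}
mP\ge\sum_{\ell>i}w_\ell\ge L\ .
\end{equation}
By~\eqref{eq:X} and~\eqref{eq:robin},
\[
\sum_{\ell=1}^k w_\ell e_\ell\le g(W-P)+mg\sum_{\ell\in X}w_\ell\le g\Bigl(W-P+\frac Lm\Bigr)\le Wg\ .
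\]
Adding this to~\eqref{eq:request} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thr:U} and~\ref{thr:W} and Corollary~\ref{cor:borda}]
Algorithm~\ref{alg:main} is deterministic, and it runs in polynomial time by Lemma~\ref{lem:choose}. Lemma~\ref{lem:final} therefore gives Theorem~\ref{thr:W}. Unit weights give Theorem~\ref{thr:U}, and for Borda we have $g\le\beta=O(\sqrt{m\log m})$.
\end{proof}

\section{Conclusions}
We have derived the guarantee of Keller, Hassidim and Hazon from one fact about an optimal strategy: each of its ballots uses each position once. The resulting algorithm is deterministic and needs only dynamic programming, binomial tail probabilities and sorting. Two questions suggest themselves:
\begin{enumerate}
\item How small can $\beta$ be made by an equally short argument? Sampling with replacement has deviations of order $\sqrt m$, so going below that would need another idea.
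\item How does the algorithm compare in practice with the linear program of~\cite{KHH17} and the heuristics of~\cite{DKNWX14}? We have not tested it experimentally.
\end{enumerate}

\end{document}
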